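# Exact Two Point Function of Short Wilson Lines on Matrix Flavor Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two point function of the Wilson line threaded fermion bilinear that connects two parallel D5 defects in planar $\mathcal N=4$ super Yang-Mills theory. At strong coupling it was known in two asymptotic regimes, without prefactors. We obtain it throughout the crossover between them, for arbitrary scalar couplings along the D5 branes, as a spectral integral over Mathieu functions. In a ladder limit we also compute it at every value of the 't Hooft coupling. That answer is built from the orthogonal polynomials for the weight $\tanh(\pi\sqrt{4g^2-p^2})$. Where the two calculations overlap they agree to all orders in the length of the lines, including the normalization.

## I. Introduction

The transverse coordinates of a stack of D-branes are matrices [1]. For flavor branes in AdS, the off-diagonal entries are dual to bilinears of quarks of different flavor. If the flavors live on different defects, a Wilson line has to join the two quarks.

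Karch and Sun [2] studied the simplest case, two parallel D5 defects [3] a distance $2d$ apart. They derived a wave equation for the off-diagonal mode and found two regimes for the two point function of these short Wilson lines. It falls as $x^{-4}$ when the distance $x$ between the lines is much larger than $d\sqrt\lambda$. At much smaller distances it grows as the exponential of the quark-antiquark potential [4]. The wave equation was left unsolved, so the crossover and the prefactors remained unknown. Moreover, both calculations compared in [2] are on the string side of the duality.

In this work we compute the two point function exactly in two overlapping regimes. The first is $\lambda\to\infty$ with $d\sqrt\lambda/x$ arbitrary. We allow any angle $\theta$ between the scalar couplings of the two lines. The operator of [2] is the s-wave in this angle. The result is given in (8) and (12).

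The second is a ladder limit, in which $d\to0$ and $\theta$ becomes large and imaginary. Here we work directly in the gauge theory, at any $\lambda$, and the result is (30). It retains a nontrivial dependence on $x$ and passes from a power law to exponential growth. At strong coupling it reproduces the brane calculation term by term, with no free constant.

Several earlier results enter. Holographic open Wilson lines were studied by Aharony and Kutasov [5], who also gave a supersymmetric example; see also [6]. The solution of an $r^{-4}$ potential by Mathieu functions is classical [7], and we use it much as Gubser and Hashimoto did for D3 brane absorption [8]. In noncommutative gauge theory, both Mathieu functions and ladder diagrams lead to exponentially growing correlators [9]. The large imaginary angle limit was introduced for cusped Wilson loops in [10].

The work closest to our gauge theory calculation is the localization of the D5 defect by Wang [11], by Komatsu and Wang [12], and by Dedushenko and Gaiotto [13]. It has been used at large $N$ for one point functions of bulk operators [12,14]. Reference [13] expresses defect correlators as finite $N$ integrals and leaves their large $N$ limit open. We need the planar norms of the whole tower of defect mesons. The lowest follows from the known massive defect free energy [15], and we have not found the others in the literature. We extract them by orthogonalization, as Giombi and Komatsu did for insertions on a Wilson loop [16].

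The paper is organized as follows. Section II sets up the brane action and the dual operator. Section III solves the bulk problem. Section IV gives the calculation at finite coupling and compares the two. We conclude in section V.

## II. Non-Abelian D3/D5 system at small separation

We consider $N$ D3 branes and two probe D5 branes, in Euclidean signature and at leading order in $1/N$.

| | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
| D3 | × | × | × | × | | | | | | |
| D5 | × | × | × | | × | × | × | | | |

We write $\vec y=(x_4,x_5,x_6)$ and $\rho=|\vec y|$, and set the AdS radius to one. Our conventions are

$$\lambda=g_{YM}^2N=4\pi g_sN=\alpha'^{-2},\qquad g=\frac{\sqrt\lambda}{4\pi}.$$

### A. Multi-brane action

The two defects correspond to the background $x_3=d\,\sigma_3$. As in [2] we turn on

$$x_8+ix_9=2\pi\alpha'\,\phi\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

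On the branes the metric is $\rho^2$ in the directions 0123 and $\rho^{-2}$ in the others. The induced volume element is therefore $d^3x\,d^3y$. Expanding the non-Abelian DBI action [1] gives

$$S=\kappa\int d^3x\,d^3y\left(|\nabla_y\phi|^2+m^2|\phi|^2+\rho^{-4}|\partial_x\phi|^2\right),\tag{1}$$

$$m=\frac{2d}{2\pi\alpha'}=4gd,\qquad \kappa=\frac12T_5(2\pi\alpha')^2=\frac{N}{16\pi^3g},\tag{2}$$

where $T_5^{-1}=(2\pi)^5g_s\alpha'^3$. The mass term comes from the commutator with $x_3$. Rotations of $x_{7,8,9}$ forbid linear mixing with other fields. Wess-Zumino terms that contain $\phi$ are at least cubic in the fluctuations.

We take $\lambda\to\infty$ with $m/x$ and $m\rho$ fixed. A string between the two branes has proper length $2d\rho=2\pi m\rho\,\lambda^{-1/4}\sqrt{\alpha'}$, which vanishes in string units. All higher commutator and derivative corrections to (1) then drop out, and so do the ordering ambiguities of the DBI action. This limit contains the entire crossover found in [2].

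### B. Field theory description

Each defect carries a hypermultiplet $(Q_a,\tilde Q_a)$. The R-symmetry $SU(2)_H\times SU(2)_V$ rotates $x_{4,5,6}$ and $x_{7,8,9}$. In three dimensional $\mathcal N=2$ language [17], $iA_3+\Phi_6$ and $\Phi_+=\Phi_4+i\Phi_5$ are chiral fields. Hence so is

$$\mathcal O=\tilde Q_1\,\mathrm P\exp\!\left[\int_{-d}^{d}dx_3\,\big(iA_3+\Phi_6+\Lambda\Phi_+\big)\right]Q_2 .\tag{3}$$

The line couples to $\hat n\cdot\vec\Phi$ with $\hat n=(\Lambda,i\Lambda,1)$, which satisfies $\hat n^2=1$. Let $O$ be the F-component of $\mathcal O$, so that a superpotential $\mu\mathcal O$ adds $\mu O+\text{h.c.}$ to the Lagrangian. This is the supersymmetric completion of the threaded fermion bilinear.

At $\Lambda=0$ the operator $O$ is invariant under rotations about $\hat n$. Acting with $SU(2)_H$ therefore defines $O(x,\hat n)$ for every unit vector. Turning on $\Lambda$ is a complexified rotation, generated by the raising operator. It leaves $Q$ and $\tilde Q$ unchanged, and it shifts the supercharges that define the F-component by ones that annihilate $\mathcal O$.

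We want to compute

$$G(x,\theta)=\langle O(x,\hat n)\,O(0,\hat n')^\dagger\rangle,\qquad \cos\theta=\hat n\cdot\hat n'^*.\tag{4}$$

For two copies of (3) with real $\Lambda$, the Ward identity for chiral superfields gives, at $x\ne0$,

$$G=\partial_x^2\langle\mathcal O(x)\mathcal O(0)^\dagger\rangle,\qquad\cos\theta=1+2\Lambda^2 .\tag{5}$$

To find the bulk source, move one D3 brane to the point $\vec y$, where $\vec\Phi=\vec y/2\pi\alpha'$. The quarks attached to it acquire the off-diagonal mass

$$\phi_0=\mu\,e^{m\hat n\cdot\vec y},$$

which indeed solves the equation of motion of (1). Its average over $\hat n$ is $\mu\sinh(m\rho)/m\rho$, the growing mode of [2].

A normalizable fluctuation behaves as $\phi\simeq\beta(\hat y)e^{-m\rho}/\rho$. Its coupling to the source is the surface term $\kappa\rho^2\!\int d\Omega\,(\bar\phi_0\partial_\rho\phi-\phi\,\partial_\rho\bar\phi_0)$. At large $\rho$ the integral localizes at $\hat y=\hat n$ and equals $-4\pi\kappa\bar\mu\beta(\hat n)$. Up to a sign, the dictionary is therefore

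$$O(x,\hat n)^\dagger=4\pi\kappa\lim_{\rho\to\infty}\rho\,e^{m\rho}\,\phi(x,\rho\hat n).\tag{6}$$

Symmetry alone would allow the stringy region $m\rho\gtrsim\lambda^{1/4}$ to rescale each spherical harmonic in (6) by its own constant. Section IV confirms that there is no such rescaling.

## III. Wilson line two point function from the probe brane

### A. Exact solution

Put $z=1/\rho$, and expand $\phi$ in spherical harmonics and in three dimensional fields of mass $\omega$. The radial modes are normalized with measure $dz$ and obey

$$-\chi''+U\chi=\omega^2\chi,\qquad U=\frac{l(l+1)}{z^2}+\frac{m^2}{z^4}.\tag{7}$$

The potential is repulsive, so the spectrum is the continuum $\omega>0$. Let $\chi$ be the solution that behaves as $ze^{-m/z}$ for $z\to0$, and $f$ the one that behaves as $e^{i\omega z}$ for $z\to\infty$. The Jost function is their Wronskian, $F_l=f\chi'-f'\chi$.

At large $z$, $\chi$ oscillates with amplitude $|F_l|/\omega$. The measure in the completeness relation is thus $2\omega^2d\omega/\pi|F_l|^2$. Each mode propagates along the defect as $e^{-\omega x}/4\pi x$. Applying (6) to both ends of the propagator gives

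$$\boxed{\;G=\sum_{l=0}^\infty(2l+1)P_l(\cos\theta)\,G_l,\qquad G_l=\frac{2\kappa}{\pi x}\int_0^\infty\frac{\omega^2e^{-\omega x}}{|F_l|^2}\,d\omega\;}\tag{8}$$

The correlator considered in [2] is $G_0$.

To evaluate $F_l$, set $q=-im\omega$, $\sqrt q\,e^{-t}=m/z$ and $\chi=\sqrt z\,\psi$. Then (7) becomes the modified Mathieu equation

$$\ddot\psi=\left[(l+\tfrac12)^2+2q\cosh2t\right]\psi .\tag{9}$$

Its Floquet exponent $\nu$ is the value for which the recursion

$$\left[(\nu+2n)^2-(l+\tfrac12)^2\right]\gamma_n=q\,(\gamma_{n+1}+\gamma_{n-1}),\qquad\gamma_0=1,\tag{10}$$

has a solution decaying for $n\to\pm\infty$. Define

$$M_\pm(t)=\sum_{n\in\mathbb Z}\gamma_n\,I_n(\sqrt q\,e^{-t})\,I_{\pm(\nu+n)}(\sqrt q\,e^{t}),\qquad \eta=\frac{M_+(0)}{M_-(0)}.\tag{11}$$

The series converge factorially fast. By Bessel's equation and the recurrence relations, each product $B_n$ of Bessel functions in (11) satisfies

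$$\ddot B_n=\left[(\nu+2n)^2+2q\cosh2t\right]B_n-q\,(B_{n+1}+B_{n-1}).$$

Together with (10), this shows that $M_\pm$ solve (9).

Under $t\to t+i\pi$ these solutions are multiplied by $e^{\pm i\pi\nu}$. Since (9) is even in $t$, it follows that $M_\pm(-t)=\eta^{\pm1}M_\mp(t)$. At large $t$ they reduce to $I_{\pm\nu}(\sqrt q e^t)$. So their Wronskian is $M_-\dot M_+-\dot M_-M_+=2\sin(\pi\nu)/\pi$, and

$$H(t)=\sqrt{\frac\pi2}\,\frac{M_-(t)-M_+(t)}{\sin\pi\nu}\simeq(\sqrt q\,e^t)^{-1/2}\exp(-\sqrt q\,e^t).$$

Comparing asymptotics, $f=\sqrt{-i\omega z}\,H(t)$ and $\chi=\sqrt{mz}\,H(-t)$. Hence $F_l$ is $\sqrt q$ times the Wronskian of $H(t)$ and $H(-t)$, which gives

$$\boxed{\;F_l=\sqrt q\;\frac{\eta^{-1}-\eta}{\sin\pi\nu},\qquad q=-im\omega\;}\tag{12}$$

At exceptional points, such as integer $\nu$, the formula is understood as a limit.

### B. Convergence and long distances

We need a bound on $F_l$ that is uniform in $l$. The quantity $\chi'^2+(\omega^2-U)\chi^2$ vanishes at $z=0$ and tends to $|F_l|^2$ at infinity. Its derivative is $-U'\chi^2$, so

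$$|F_l|^2=\int_0^\infty(-U')\,\chi^2\,dz.\tag{13}$$

Write $\chi=\chi_0\zeta$, where the solution at $\omega=0$ is

$$\chi_0=\sqrt{\frac{2mz}{\pi}}\,K_{l+1/2}(m/z)\;\ge\;(2l-1)!!\,\frac{z^{l+1}}{m^l}\,e^{-m/z}.$$

Then $(\chi_0^2\zeta')'=-\omega^2\chi_0^2\zeta$ with $\zeta(0)=1$. The ratio $\chi_0/z^{l+1}$ increases with $z$, because $u^\alpha K_\alpha(u)$ decreases with $u$. Therefore $0\ge\zeta'\ge-\omega^2z/(2l+3)$ as long as $\zeta$ is positive. In particular $\zeta\ge\frac12$ up to $z_1=\sqrt{2l+3}/\omega$.

For $l\ge1$, keep only the centrifugal term in (13) and integrate over $[z_1/2,z_1]$. For $l=0$, integrate over $[0,z_1]$. In both cases one finds

$$\frac1{|F_l|^2}\le\frac{4\,(m\omega)^{2l}}{[(2l-1)!!]^2\,(2l+3)^l}\exp\!\left(\frac{4m\omega}{\sqrt{2l+3}}\right).\tag{14}$$

At large $l$ this gives $G_l\le(C/l)^l$, with $C$ locally bounded for $x>0$. The integrals for the remaining values of $l$ converge by (18) below. So (8) is entire in $\cos\theta$ and analytic for all $x>0$. This establishes the smooth interpolation anticipated in [2].

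Long distances probe small $q$. There $\nu=l+\frac12+O(q^2)$ and $\eta\simeq(q/4)^\nu\,\Gamma(1-\nu)/\Gamma(1+\nu)$, so that $F_l\simeq(2l+1)!!\,(2l-1)!!\,q^{-l}$. Dominated convergence, using (14), gives

$$G_l\simeq\frac{2\kappa}{\pi}\,\frac{(2l+2)!}{[(2l+1)!!\,(2l-1)!!]^2}\,\frac{m^{2l}}{x^{2l+4}},\qquad x\gg m.\tag{15}$$

For $l=0$, (10) gives $\nu=\frac12+\frac23q^2+\dots$. Since $q$ is imaginary, terms linear in $q$ drop out of the modulus, and $|F_0|^2=1+\frac43m^2\omega^2\log(m\omega)+O(m^2\omega^2)$. Thus

$$G_0=\frac{N}{4\pi^4g\,x^4}\left[1+16\,\frac{m^2}{x^2}\log\frac xm+O\!\left(\frac{m^2}{x^2}\right)\right].\tag{16}$$

### C. Short distances

Short distances probe large $m\omega$. Set $z=\sqrt{m/\omega}\,u$ and $l+\frac12=b\sqrt{m\omega}$. Equation (9) becomes

$$(u\partial_u)^2\psi=m\omega\,\frac{R(u)}{u^2}\,\psi,\qquad R=1+b^2u^2-u^4 .$$

There is one turning point $u_0$, and it is simple. Define

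$$s(b)=\lim_{u\to0}\left[\frac1u-\int_u^{u_0}\frac{\sqrt R}{u'^2}\,du'\right]=\int_0^{u_0}\frac{2u^2-b^2}{\sqrt R}\,du .\tag{17}$$

The standard connection formula [18] shows that the solution starting as $ze^{-m/z}$ ends with amplitude $2\sqrt{m/\omega}\,e^{-s\sqrt{m\omega}}$. Hence

$$\frac1{|F_l|^2}\simeq\frac{e^{2s(b)\sqrt{m\omega}}}{4m\omega}.\tag{18}$$

At fixed $l$ we need only $c_0=s(0)$, for which $c_0^2=8\pi^3/\Gamma(1/4)^4$. The $\omega$ integral peaks at $\omega=c_0^2m/x^2$ and gives

$$G_l\simeq\frac{\kappa\,c_0^3}{\sqrt\pi\,x^4}\left(\frac mx\right)^{1/2}e^{c_0^2m/x},\qquad x\ll m.\tag{19}$$

The exponent is $2d\cdot4\pi^2\sqrt\lambda/\Gamma(1/4)^4x$. This is the worldsheet result identified in [2], now with its prefactor.

We can also sum over $l$. For $\cos\theta=\cosh\vartheta>1$ all terms in (8) are positive, so Laplace's method applies. At large $l$,

$$P_l(\cosh\vartheta)\simeq\frac{e^{(l+1/2)\vartheta}}{\sqrt{\pi(2l+1)\sinh\vartheta}}.$$

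Let $2c(\vartheta)=\max_b\,[2s(b)+b\vartheta]$. At the maximum, $\vartheta=2b\int_0^{u_0}du/\sqrt R$ and $c=2\int_0^{u_0}u^2du/\sqrt R$. In terms of complete elliptic integrals with parameter $\xi=u_0^4/(1+u_0^4)$,

$$\vartheta=2\sqrt{2\xi-1}\;\mathbb K(\xi),\qquad c^2=\frac{4\,[\mathbb E(\xi)-(1-\xi)\mathbb K(\xi)]^2}{\sqrt{\xi(1-\xi)}}.\tag{20}$$

Both $b$ and $\vartheta$ increase with $\xi$, so the maximum is unique. It satisfies $b=2c'$ and $s''=-1/(4c'')$. The Gaussian sum over $l$ yields

$$\sum_l\frac{(2l+1)P_l}{|F_l|^2}\simeq\sqrt{\frac{c'c''}{m\omega\sinh\vartheta}}\;e^{2c\sqrt{m\omega}},$$

and the $\omega$ integral then gives

$$G\simeq\frac{4\kappa\,c^4}{\sqrt\pi\,x^4}\sqrt{\frac{c'c''}{\sinh\vartheta}}\left(\frac mx\right)^{3/2}e^{c^2m/x}.\tag{21}$$

The function $-\sqrt\lambda\,c^2/2\pi x$ is the known potential between antiparallel lines at internal angle $\theta$ [4,19]. So the match with the worldsheet extends to nonzero angle.

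For $0<\theta<\pi$ the saddle moves to imaginary $l$. We expect (21) to continue to that range, but we have not justified the contour deformation and do not use it. The exact formula (8) holds for all angles.

## IV. Wilson line two point function at finite coupling

### A. Ladder limit

We now work in the gauge theory at arbitrary $g$. We send $d\to0$ and $\Lambda\to\infty$ at fixed

$$w=\frac{m^2\Lambda^2}{x^2}=\frac{\lambda d^2(\cos\theta-1)}{2\pi^2x^2},\tag{22}$$

order by order in $w$. Supersymmetry and R-symmetry allow no relevant or marginal defect coupling. The two defects therefore merge into the conformal defect with two flavors.

The coefficient of $\Lambda^l$ in (3) has charge $l+1$ under the Cartan generator of $SU(2)_H$. Expand it in local operators of the merged defect. An operator of dimension $\Delta$ enters with a factor $\Lambda^ld^{\Delta-1}$. Unitarity requires $\Delta\ge l+1$, with equality only for chiral primaries. So only chiral primaries survive the limit, and their coefficients can be read off in the chiral ring.

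The F-term relation is [17]

$$\partial_3\Phi_+-[\,iA_3+\Phi_6,\Phi_+]\;\propto\; g_{YM}^2\sum_aQ_a\tilde Q_a\,\delta(x_3-x_{3,a}),\tag{23}$$

with a numerical constant of proportionality. Between the defects $\Phi_+$ is covariantly constant in the chiral ring. The $l$ insertions of $\Phi_+$ can thus be moved to one point, and the ordered integrals give $(2d)^l/l!$. We obtain

$$\mathcal O\to\sum_{l\ge0}\frac{(2d\Lambda)^l}{l!}\,\mathcal O_l,\qquad\mathcal O_l=\tilde Q_1\Phi_+^lQ_2 .\tag{24}$$

Moving $\Phi_+$ across a defect adds products of mesons, with a factor $g_{YM}^2$ for each extra meson. Their relative contribution to the norm is of order $1/N$, so this ambiguity does not matter.

It remains to find the norm of $\mathcal O_l$. The planar diagrams have a single quark loop and are independent of the flavor labels. We may therefore use a defect with one flavor and the operator $\tilde Q\Phi_+^lQ$.

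### B. Norms from localization

We use the following result of [11–13]. On the sphere, suitably twisted chiral operators have position independent correlators. For one flavor their algebra is generated by the operators $\mathrm{tr}\,\Phi_+^k$ on the two sides of the defect. These are computed by inserting $\sum_i\sigma_i^k$ and $\sum_i\sigma_i'^k$ into

$$Z=\int d^N\!\sigma\,d^N\!\sigma'\;\Psi(\sigma)\Psi(\sigma')\,\frac{\prod_{i<j}4\sinh\pi\sigma_{ij}\,\sinh\pi\sigma'_{ij}}{\prod_{i,j}2\cosh\pi(\sigma_i-\sigma'_j)},\tag{25}$$

$$\Psi(\sigma)=e^{-\frac14g_{YM}^2\sum_i\sigma_i^2}\prod_{i<j}\sigma_{ij},\qquad\sigma_{ij}=\sigma_i-\sigma_j .$$

This is eq. (2.28) of [12] for equal ranks, with the sign of one set of variables reversed. It is written in the S-dual frame, so $\Phi_+$ corresponds, up to a numerical factor, to $p=g_{YM}^2\sigma/4\pi$.

A chiral primary is obtained by orthogonalizing an insertion against all insertions of lower degree. Its norm is then the flat space two point coefficient, times a kinematic factor that does not depend on the coupling [20].

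We treat (25) as a Fermi gas [21]. By Cauchy's identity, the ratio in (25) is the determinant of the matrix $1/(2\cosh\pi(\sigma_i-\sigma_j'))$. Its entries are the kernel of the operator $e^{-v(a)}$, where

$$v(a)=\log(2\cosh\pi a),\qquad[a,p]=i\hbar,\qquad\hbar=\frac{2g^2}{N}.$$

Thus $Z\propto\langle\Psi|e^{-\sum_iv(a_i)}|\Psi\rangle$. The state $\Psi$ is the ground state of $N$ fermions with Hamiltonian $(a^2+p^2)/2$. At large $N$ they fill the disc $a^2+p^2\le4g^2$ uniformly.

For a polynomial $h$, consider the jump across the defect,

$$J_h=\frac1\hbar\sum_i\big[h(p_i)-h(p_i')\big].$$

By (23), $J_h$ is a numerical multiple of $\tilde Q\,h'(\Phi_+)Q$, up to products of mesons and operators of lower degree.

The variables $p$ and $p'$ act on opposite sides of $e^{-\sum v}$. Inserting $e^{i\tau J_h}$ therefore conjugates that operator, which shifts $a\to a+\tau h'(p)$. We obtain the exact identity

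$$\langle e^{i\tau J_h}\rangle=\frac{\langle\Psi|\exp\!\big[-\sum_iv\big(a_i+\tau h'(p_i)\big)\big]|\Psi\rangle}{\langle\Psi|\exp\!\big[-\sum_iv(a_i)\big]|\Psi\rangle}.\tag{26}$$

Expand the logarithm of the numerator in cumulants of the one-body operator in the exponent. The first cumulant is a trace over the filled levels, and equals $N$ times the average over the disc. The higher cumulants involve only particle-hole excitations near the Fermi level and stay finite at large $N$. They are the diagrams with more than one quark loop. Hence

$$\log\langle e^{i\tau J_h}\rangle=-\frac{N}{4\pi g^2}\int_{\rm disc}da\,dp\,\big[v(a+\tau h'(p))-v(a)\big]+O(N^0).$$

The term linear in $\tau$ vanishes because $v'$ is odd. At second order we use $v''=\pi^2/\cosh^2\pi a$ and integrate over $a$, which gives

$$\langle J_hJ_h\rangle=\pi^2N\int_{-2g}^{2g}dp\;\mathcal W(p)\,h'(p)^2,\qquad \mathcal W(p)=\frac{\tanh\!\big(\pi\sqrt{4g^2-p^2}\big)}{2\pi^2g^2}.\tag{27}$$

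We now orthogonalize. The operator $J_h$ is odd under $p\leftrightarrow p'$, so it is orthogonal to the identity and to the symmetric single traces. Products of traces decouple by large $N$ factorization. Only the mixing among the $J_h$ remains, and by (27) this is the orthogonalization of the polynomials $h'$ with weight $\mathcal W$.

The norm of $\mathcal O_l$ is therefore proportional to $Nh_l$, where $h_l$ is the norm of the monic orthogonal polynomial of degree $l$:

$$h_l(g)=\frac{D_l}{D_{l-1}},\qquad D_l=\det_{0\le i,j\le l}\int_{-2g}^{2g}p^{i+j}\,\mathcal W\,dp,\qquad D_{-1}=1.\tag{28}$$

The constant of proportionality does not depend on $g$, so the free theory fixes it. As $g\to0$, $\mathcal W$ becomes the unit semicircle distribution and $h_l\simeq g^{2l}$. The free quark propagator is $1/4\pi x$, and each planar contraction of $\Phi_+$ with its conjugate gives $4g^2/x^2$. Thus at any coupling

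$$\langle\mathcal O_l(x)\mathcal O_l(0)^\dagger\rangle=\frac{N\,4^l\,h_l(g)}{16\pi^2\,x^{2l+2}}.\tag{29}$$

Combining (5), (24) and (29), with $\partial_x^2x^{-2l-2}=(2l+2)(2l+1)x^{-2l-4}$, we arrive at

$$\boxed{\;G_{\rm ladder}=\frac{N}{8\pi^2x^4}\sum_{l=0}^\infty\frac{(l+1)(2l+1)}{(l!)^2}\,\frac{h_l(g)}{g^{2l}}\;w^l\;}\tag{30}$$

Since $\mathcal W\le1/2\pi^2g^2$, each $h_l$ is bounded by its value for this constant weight, which is the leading term of (32) below. The series is therefore entire in $w$.

### C. Comparing the two sides of the duality

We first take the ladder limit of the brane result. Only the leading term of each Legendre polynomial survives, $P_l\simeq(2l-1)!!\,(2\Lambda^2)^l/l!$. The bound (14) allows us to take the limit inside the sum (8). Using (15) and (2), we find

$$G\to\frac{N}{4\pi^4g\,x^4}\sum_{l=0}^\infty\frac{(l+1)\,w^l}{[(1/2)_l]^2}=\frac{N}{4\pi^4g\,x^4}\;{}_1F_2\big(2;\tfrac12,\tfrac12;w\big),\tag{31}$$

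where $(1/2)_l=(2l-1)!!/2^l$.

Next we take $g\to\infty$ in the gauge theory. With $p=2gt$ the weight becomes constant on $[-1,1]$. The polynomials become monic Legendre polynomials, whose norms are $2(l!)^2/\big((2l+1)[(2l-1)!!]^2\big)$.

The first correction to a norm is the integral of the squared polynomial against the change of weight. That change is concentrated at $t=\pm1$, and each endpoint removes a total weight

$$\frac1{4g^2}\int_0^\infty a\,(1-\tanh\pi a)\,da=\frac1{96g^2}.$$

Since $P_l(\pm1)^2=1$, we get at fixed $l$

$$\frac{h_l}{g^{2l}}=\frac{2}{\pi^2g}\,\frac{(l!)^2}{(2l+1)\,[(1/2)_l]^2}\left[1-\frac{\pi^2(2l+1)}{6\lambda}+\dots\right].\tag{32}$$

Substituting the leading term into (30) gives exactly (31). The two sides agree at every order in $w$, including the overall constant. Each order tests one partial wave, so this confirms the normalization of (6) for all $l$. The $1/\lambda$ term in (32) is a prediction for the first string correction.

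The agreement does not follow from a non-renormalization theorem. At weak coupling, expanding the hyperbolic tangent gives $h_0=1-\lambda/16+\dots$ and $h_l/g^{2l}=1-\lambda/24+\dots$ for $l\ge1$. The free limit of (30) is a different function of $w$ from (31).

Finally, (30) exhibits the exponential regime directly in the gauge theory. Szegő's theorem [22] states that

$$\lim_{l\to\infty}\frac{h_l}{g^{2l}}=2\pi g\,\exp\left[\frac1\pi\int_0^\pi\log\mathcal W(2g\cos\alpha)\,d\alpha\right]$$

whenever the integral is finite, as it is here. At large $w$ the positive series (30) is dominated by large $l$, and $\sum_l l^2w^l/(l!)^2=wI_0(2\sqrt w)$. Hence, at any coupling,

$$G_{\rm ladder}\simeq\frac{N\,w^{3/4}e^{2\sqrt w}}{8\pi^{7/2}g\,x^4}\,\exp\left[\frac1\pi\int_0^\pi\log\tanh(2\pi g\sin\alpha)\,d\alpha\right].\tag{33}$$

At fixed $w$, the coupling enters only through the prefactor.

At large $g$ the last factor in (33) tends to one, and we can compare with the worldsheet regime. For large $\vartheta$, (20) gives $c^2\simeq e^{\vartheta/2}\simeq2\Lambda$. Then (21) becomes $2\kappa\,w^{3/4}e^{2\sqrt w}/\sqrt\pi x^4$, which is (33) with the same prefactor.

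## V. Conclusion

We have solved the off-diagonal fluctuation problem of the matrix flavor brane. This gives the normalized two point function of the short Wilson line for all values of $d\sqrt\lambda/x$ at strong coupling. The two regimes of [2] are its limits (16) and (19). In the ladder limit we computed the same correlator from the gauge theory at every coupling. Its strong coupling limit reproduces every partial wave of the brane result, which is a quantitative field theory test of the commutator term in the non-Abelian brane action.

The derivations rest on the probe brane correspondence, the localization formula (25) and large $N$ factorization. The brane result does not cover $x\lesssim d$, where oscillator modes of the stretched string contribute. The finite coupling result is restricted to the ladder limit. Both are of second order in the source, so the nonlinear brane produced by a finite Wilson line mass remains an open problem.
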